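\documentclass{ws-procs975x65}

\begin{document}

\title{THE MASS MATRICES OF THE ``APPROACH UNIFYING SPIN AND CHARGES'' BOUND THE
FOURTH FAMILY MIXING FROM BOTH SIDES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}

\begin{abstract}
The {\it Approach unifying spin and charges} predicts a fourth family and the symmetry of the
$4\times4$ mass matrices. The mixing of this family has so far been estimated by numerical fits with
real matrices. I solve the problem analytically for Hermitian matrices, with $CP$ violation included.
All the matrices with given generic masses are found in closed form. For any fourth family quark masses
above $1$ TeV they reproduce exactly the six known masses, the three mixing angles and the $CP$ phase.
In this range every solution has a total fourth family mixing, $\sin\Theta=(1-|V_{44}|^2)^{1/2}$, between
$0.052\,{\rm GeV}/(m_{u_4}+m_t)$ and $85.1\,{\rm GeV}/m_{u_4}+1.5\,{\rm GeV}/m_{d_4}$.
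The lower limit is forced by the observed $CP$ violation. For large $m_{d_4}$ explicit solutions
come within $6\%$ of the lower limit and within $1\%$ of the exact form of the upper one.
The fourth family is almost decoupled from the top quark, $|V_{td_4}|<1.1\cdot10^{-3}$. If it causes
the present unitarity deficit in the first row of the mixing matrix, then $m_{u_4}<2.2$ TeV at the
central value of the deficit.
\end{abstract}

\keywords{Fourth family; symmetry of mass matrices; quark mixing; $CP$ violation;
unitarity of the mixing matrix; inverse eigenvalue problem.}
\bodymatter

\section{Introduction}
\label{introduction}
The {\it Standard model} takes the number of families, their masses and their mixing from experiment.
A theory which derives the families should also say how strongly any new family couples to the known
ones, since this decides where it can be found or excluded.

In the {\it Approach unifying spin and charges} of Manko\v c Bor\v stnik~\cite{n10}, later renamed the
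{\it spin-charge-family} theory, a second kind of Clifford algebra objects generates two groups of four
families. The lower group contains the observed three, and the lightest family of the upper group is
proposed as the dark matter. I treat the quarks of the lower group. The {\it Approach} fixes the
symmetry of their mass matrices but leaves the entries free.

Refs.~\cite{n10,gmdn07} predict the fourth family mixing from a Monte Carlo fit of real
matrices, with the fourth family masses chosen by hand. Bregar and
Manko\v c Bor\v stnik~\cite{gn14} made the most complete study known to me. They reduced the conditions
on the masses to a cubic equation and fitted the remaining parameters numerically, again without $CP$
violation. They found that the fourth family matrix elements change rather weakly with the fourth family
masses, which remained undetermined. The later reviews~\cite{nh21,n23} rely on these fits. The fits
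give particular solutions. They do not tell which mixing the symmetry allows and which it forbids.

I present i.) the general mass matrix with prescribed masses (section~\ref{matrices}), ii.) limits on
the mixing which hold for every solution, and iii.) solutions which reproduce the measured data,
including the $CP$ phase, and nearly reach these limits (section~\ref{predictions}). The limits are
inequalities at finite masses, with no expansion in $m_t/m_{u_4}$. The questions which remain open are
collected in section~\ref{problems}.

\section{The Mass Matrices of the {\it Approach} at Low Energies}
\label{matrices}
In a basis $e_0,e_1,e_2,e_3$, common to the $u$- and $d$-quarks, a Hermitian matrix with the pattern of
ref.~\cite{n10} reads~\footnote{With the signs printed in ref.~\cite{n10}, the parameterised matrix is
Hermitian for real $b_\pm$ and imaginary $c_\pm$. The matrix fitted there is real and symmetric, with the
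last two basis vectors interchanged. Eq.~(\ref{H}) contains both cases.}
\begin{equation}
\label{H}
H=\begin{pmatrix}
h_0&\alpha^*&\beta^*&0\\
\alpha&h_1&0&\beta^*\\
\beta&0&h_2&\alpha^*\\
0&\beta&\alpha&h_3
\end{pmatrix}.
\end{equation}
The $h_i$ are real, $\alpha$ and $\beta$ are complex, and the parameters of $H_u$ and $H_d$ are
independent. Label the basis vectors as $|00\rangle,|01\rangle,|10\rangle,|11\rangle$. Then
\begin{align}
\label{pauli}
H={}&\bar h+p\,\sigma_z\otimes1+q\,\sigma_z\otimes\sigma_z+r\,1\otimes\sigma_z\nonumber\\
&+1\otimes({\rm Re}\,\alpha\;\sigma_x+{\rm Im}\,\alpha\;\sigma_y)
+({\rm Re}\,\beta\;\sigma_x+{\rm Im}\,\beta\;\sigma_y)\otimes1 .
\end{align}
Ref.~\cite{gn14} uses instead
\begin{equation}
\label{M}
{\cal M}=\begin{pmatrix}
-a_1-a&e&d&b\\
e^*&-a_2-a&b&d\\
d^*&b&a_2-a&e\\
b&d^*&e^*&a_1-a
\end{pmatrix}
\end{equation}
with real entries; I allow $d$ and $e$ to be complex. This is a sum of $b\,\sigma_x\otimes\sigma_x$ and of
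arbitrary Hermitian operators on the two factors. Conjugation by $W\otimes W$, with
$W=(\sigma_x+\sigma_z)/\sqrt2$, turns it into Eq.~(\ref{pauli}). The two forms therefore give the same
masses and mixing matrices, and all results below apply to both.

Three kinds of operations preserve the form of Eq.~(\ref{H}). The first is the change of the overall sign.
The second is conjugation by $\sigma_x\otimes1$ or $1\otimes\sigma_x$, which permutes the basis vectors
and reverses the signs of $(p,q)$ or of $(q,r)$. The third is conjugation by
${\rm diag}(1,e^{i\omega})\otimes{\rm diag}(1,e^{i\omega'})$, with which $\alpha$ and $\beta$ of
{\it one} matrix can be made nonnegative. The relative phases of $\alpha_u,\alpha_d$ and of
$\beta_u,\beta_d$ remain and cause $CP$ violation.

Let $\lambda_i$ be the eigenvalues and $m_i=|\lambda_i|$ the masses, in increasing order, with
$\lambda_4=m_4$. Then $\bar h=\frac14\sum_i\lambda_i$. Define $s_1,s_2,s_3$ by
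\begin{equation}
\label{s}
2(\bar h+s_1)=\lambda_4+\lambda_3,\quad 2(\bar h+s_2)=\lambda_4+\lambda_2,\quad
2(\bar h+s_3)=\lambda_4+\lambda_1 .
\end{equation}
{\it For real $\alpha,\beta$ and this $\bar h$, the matrix $H$ has the eigenvalues $\lambda_i$ if and only if
\begin{equation}
\label{C}
C=\begin{pmatrix}p&\beta&0\\0&q&\alpha\\0&0&r\end{pmatrix}
\end{equation}
has the singular values $|s_i|$ and the determinant $s_1s_2s_3$.}~\footnote{The correspondence between
symmetric $4\times4$ eigenvalue problems and $3\times3$ singular value problems is
known~\cite{mackey}. What is used here is that the symmetry of the {\it Approach} makes the $3\times3$
matrix bidiagonal.}

To see this, put $K=H-\bar h$ and $I_1={\rm tr}\,C^TC$. Multiplying out gives
\begin{align*}
K^2=I_1+2\big(&pr\,\sigma_z\otimes\sigma_z+p\alpha\,\sigma_z\otimes\sigma_x
+\beta r\,\sigma_x\otimes\sigma_z\\
&+\alpha\beta\,\sigma_x\otimes\sigma_x+pq\,1\otimes\sigma_z+qr\,\sigma_z\otimes1\big).
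\end{align*}
The six coefficients are the nontrivial $2\times2$ minors of $C$. If $I_2$ is the sum of their squares,
then ${\rm tr}K=0$, ${\rm tr}K^2=4I_1$, ${\rm tr}K^3=24\det C$ and ${\rm tr}K^4=4I_1^2+16I_2$.
The spectrum of $K$ thus determines, and is determined by, $\det C$ and the characteristic polynomial of
$C^TC$. For $C={\rm diag}(s_1,s_2,s_3)$ the matrix $H$ is diagonal with the entries $\lambda_i$, which
proves the statement.

The classical reconstruction of a tridiagonal matrix from its spectral weights~\cite{deboor} now gives
all solutions. Let the $\lambda_i$ be distinct, so that $\Delta_{ij}=s_i^2-s_j^2\ne0$ for $i\neq j$,
and let $s_1s_2s_3\ne0$. Choose $w_1,w_2,w_3>0$ with sum $1$ and put
\begin{align*}
D_1&=\sum_i w_is_i^2, & D_2&=\sum_{i<j}w_iw_j\Delta_{ij}^2,\\
D_3&=\sum_{i<j}w_iw_js_i^2s_j^2\Delta_{ij}^2, & D_4&=w_1w_2w_3\prod_{i<j}\Delta_{ij}^2 .
\end{align*}
The matrices with these eigenvalues and $\alpha\beta\ne0$ are exactly those with
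\begin{equation}
\label{solution}
p^2=D_1,\quad q^2=\frac{D_3}{D_1D_2},\quad r=\frac{s_1s_2s_3}{pq},\quad
|\beta|^2=\frac{D_2}{D_1},\quad |\alpha|^2=\frac{D_1D_4}{D_2D_3}.
\end{equation}
Indeed, $N=C^TC$ is tridiagonal, with $N_{12}=p\beta$ and $N_{23}=q\alpha$ both nonzero. Let $w_i$ be the
squared components of $x=(1,0,0)^T$ along its eigenvectors. Then $D_1=N_{11}=p^2$. The Gram determinants
of $(x,Nx)$ and of $(x,Nx,N^2x)$ are $D_2=p^2\beta^2$ and $D_4=D_2^2q^2\alpha^2$. That of $(Cx,CNx)$ is
$D_3=D_2p^2q^2$. This gives Eq.~(\ref{solution}). Conversely, take $N={\rm diag}(s_i^2)$ and
$x=(\sqrt{w_i})$. Orthonormalising $x,Nx,N^2x$ makes $N$ tridiagonal, and its Cholesky factor is the
required $C$, up to the signs of $p,q,r$. In the remaining case $\alpha\beta=0$, the matrix $H$ splits into two
$2\times2$ blocks with equal off-diagonal elements.

\section{Exact Limits and Predictions}
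\label{predictions}
The mixing matrix is $V_{ij}=\langle u_i|d_j\rangle$, where $u_i$ and $d_j$ are the unit eigenvectors of
$H_u$ and $H_d$. Put $\cos\Theta=|V_{44}|$. The $3\times3$ block $V_3$ of the known families has the
singular values $1,1,\cos\Theta$. The unitary factor $U$ of its polar decomposition is the three
family mixing matrix, and $J$ denotes the Jarlskog invariant~\cite{jarlskog} of $U$.
I assume, for both kinds of quarks,
\begin{equation}
\label{assume}
m_4\ge4m_3,\qquad m_3\ge40m_2,\qquad m_2>m_1,\qquad |V_{44}|>\tfrac12 .
\end{equation}
The first condition holds for the masses above $1$ TeV now expected in this theory~\cite{hn19}. The others
follow from the measured masses and from the approximate unitarity of $V_3$.
For each kind of quarks define $\bar\theta<\pi/4$ and $n$ by
\begin{equation}
\label{defs}
\sin2\bar\theta=\frac{m_3+2m_2}{m_4},\qquad n=\frac{(m_1+m_2)\,m_4}{(m_4-1.1\,m_3)^2}.
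\end{equation}
With $G=U^\dagger\,{\rm diag}(\lambda^u_1,\lambda^u_2,\lambda^u_3)\,U$ define also
\begin{equation}
\label{mcp}
m_{CP}=\frac{|J|\,\prod_{i<j\le3}|\lambda_i^u-\lambda_j^u|}
{\sqrt{|G_{12}G_{23}|^2+|G_{23}G_{31}|^2+|G_{31}G_{12}|^2}},
\end{equation}
and $m_{CP}=0$ if $J=0$.

{\it Every pair of mass matrices of the form~(\ref{H}) which fulfils Eq.~(\ref{assume}) obeys}
\begin{align}
\Theta&\le\bar\theta_u+\bar\theta_d,\label{upper}\\
|V_{td_4}|\cos\bar\theta_d&\le n_u+n_d+\sqrt{|V_{td}|^2+|V_{ts}|^2}\,\sin\bar\theta_d,\label{top}\\
|V_{u_4b}|\cos\bar\theta_u&\le n_u+n_d+\sqrt{|V_{ub}|^2+|V_{cb}|^2}\,\sin\bar\theta_u,\label{bottom}\\
m_{CP}&\le(m_{u_4}+m_t)\,(1.02+\sin\Theta)\,\sin\Theta .\label{lower}
\end{align}
Subsections~\ref{one} and~\ref{above} prove the first three inequalities, and subsection~\ref{below} the
last one. Subsection~\ref{existence} constructs the solutions.

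For numerical values I use the rounded central running masses at the scale $M_Z$~\cite{hz21}, in GeV,
and the central mixing parameters~\cite{pdg}:
\begin{gather}
(m_u,m_c,m_t)=(0.0012,\,0.62,\,168),\qquad (m_d,m_s,m_b)=(0.0027,\,0.053,\,2.84),\nonumber\\
s_{12}=0.22501,\quad s_{23}=0.04183,\quad s_{13}=0.003732,\quad\delta=1.147 .\label{data}
\end{gather}
The fourth family masses refer to the same scale. Experimental errors affect the numbers derived from
Eq.~(\ref{data}), but not the inequalities themselves.

\subsection{The eigenvectors of one mass matrix}
\label{one}
Take one matrix, with real $\alpha,\beta$. Let $\psi$ and $\chi$ be its real unit eigenvectors for
$\lambda_4$ and $\lambda_3$, with components numbered from $0$ to $3$. Let $\nu_i$ be the modulus of the
$e_0$ component of the $i$-th eigenvector, and put $\cos\theta=\nu_4$. I show that, after an allowed
permutation of the basis,
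\begin{equation}
\label{single}
\theta\le\bar\theta,\qquad\nu_3\le n .
\end{equation}
Write $\lambda_+$ and $\lambda_-$ for the largest and the smallest of $\lambda_1,\lambda_2,\lambda_3$, so
that $\lambda_+-\lambda_-\le m_3+m_2$. All numerical constants in this subsection come from
$m_2\le m_3/40\le m_4/160$.

{\it i.) The fourth family lies near one basis vector.} All $s_i\ge(m_4-m_3-2m_2)/4$ are positive, so
$pqr>0$. Permute the basis to make $p,q,r>0$. These are the eigenvalues of $C$, so they lie
between its extreme singular values. Since $h_0=\bar h+p+q+r$ and $h_0+h_3=2(\bar h+q)$,
Eq.~(\ref{s}) gives
\begin{gather}
h_0+h_3=\lambda_4+\ell,\qquad\lambda_-\le\ell\le\lambda_+,\label{ell}\\
\lambda_4-h_0=s_1+s_2+s_3-p-q-r\le2(s_{\max}-s_{\min})=\lambda_+-\lambda_- .\nonumber
\end{gather}
Also $\lambda_4-h_0=\sum_i\nu_i^2(\lambda_4-\lambda_i)\ge(m_4-m_3)\sin^2\theta$. Hence
$\sin^2\theta<0.342$, so $\cos\theta>0.81$ and $\theta<\pi/4$.

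{\it ii.) Two light families make $\alpha\beta$ small.} Let $P(\lambda)=\det(\lambda-H)$. For a unit
eigenvector $x$ with a simple eigenvalue $\lambda$, the adjugate of $\lambda-H$ equals $P'(\lambda)xx^T$.
Two of its entries are
\begin{equation}
\label{cofactor}
P'(\lambda)\,x_1x_2=\alpha\beta\,(2\lambda-h_0-h_3),\qquad
P'(\lambda)\,x_0x_3=\alpha\beta\,(2\lambda-h_1-h_2).
\end{equation}
The first relation at $\lambda_2$, where $|x_1x_2|\le\frac12$, gives
$2|\alpha\beta|\le|P'(\lambda_2)|/(\lambda_4+\ell-2\lambda_2)$. Inserting this into the same relation at
$\lambda_4$ gives
\[
2|\psi_1\psi_2|\le\frac{|\lambda_2-\lambda_1|\,|\lambda_3-\lambda_2|}{\lambda_4-\lambda_1}\cdot
\frac{\lambda_4-\ell}{(\lambda_4+\ell-2\lambda_2)(\lambda_4-\lambda_3)} .
\]
The first factor is at most $1.032\,(m_1+m_2)m_3/m_4$. For $\lambda_3>0$ we have $\ell\ge-m_2$, and the
second factor is at most $(m_4+m_2)/[(m_4-3m_2)(m_4-m_3)]$. For $\lambda_3<0$ we have
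$\ell\ge\lambda_3$, and it is at most $1/(m_4-m_3-2m_2)$. Both values are below $1.026/(m_4-m_3)$.

Eq.~(\ref{cofactor}) also gives
\[
\psi_0\psi_3=\psi_1\psi_2\,\frac{2\lambda_4-\lambda_1-\lambda_2-\lambda_3+\ell}{\lambda_4-\ell}.
\]
The fraction is positive and increases with $\ell\le\lambda_+$. It is at most $(2m_4+2m_2)/(m_4-m_3)$ for
$\lambda_3>0$, and at most $(2m_4+m_3+3m_2)/(m_4-m_2)$ for $\lambda_3<0$. Both values are below $2.7$. Thus
\begin{equation}
\label{gamma}
2|\psi_1\psi_2|\le\gamma,\qquad 2|\psi_0\psi_3|\le2.7\gamma,\qquad
\gamma=\frac{1.06\,(m_1+m_2)\,m_3}{m_4(m_4-m_3)}\le0.707\,\frac{m_2}{m_4}.
\end{equation}

{\it iii.) The light masses limit the off-diagonal elements.} By Eq.~(\ref{H}), $H$ has the same variance
$g^2=\alpha^2+\beta^2$ in the state $e_0$ as in the state $e_3$. The latter state has almost no heavy
component, since Eq.~(\ref{gamma}) gives $|\psi_3|\le1.18\,m_2/m_4$. With
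$c=(\lambda_++\lambda_-)/2$ and $\lambda_4-c\le1.13\,m_4$ we get
\begin{equation}
\label{gup}
4g^2\le4\|(H-c)e_3\|^2\le(m_3+m_2)^2+4\psi_3^2(\lambda_4-c)^2\le(m_3+m_2)^2+8m_2^2 ,
\end{equation}
so $g\le0.514\,m_3$. In the state $e_0$,
\begin{equation}
\label{glow}
g^2=\sum_{i<j}\nu_i^2\nu_j^2(\lambda_i-\lambda_j)^2\ge
\cos^2\theta\,\big[(\nu_1^2+\nu_2^2)(m_4-m_2)^2+\nu_3^2(m_4-m_3)^2\big].
\end{equation}
This is an estimate of the Davis--Kahan type~\cite{dk}. It gives $\sin2\theta\le2g/(m_4-m_3)<0.343$, so
$\tan\theta<0.177$. The first row of $H\psi=\lambda_4\psi$ then yields
$\lambda_4-h_0\le g\tan\theta<0.1\,m_3$. Therefore
\begin{equation}
\label{gap}
h_0-\lambda_3\ge m_4-1.1\,m_3 .
\end{equation}

{\it iv.) The third family mass drops out of $\nu_3$.} For a symmetric matrix $X$ define
\[
Q(X)=\chi_1X_{32}+\chi_2X_{31}-2\chi_3X_{12}.
\]
By Eq.~(\ref{H}) and the first row of $H\chi=\lambda_3\chi$,
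\[
Q(H)=\alpha\chi_1+\beta\chi_2=(\lambda_3-h_0)\chi_0 .
\]
On the other hand $Q(\chi\chi^T)=0$, so the term of the spectral decomposition of $H$ which is
proportional to $\lambda_3$ does not contribute to $Q(H)$. For any unit vector $x$ the Cauchy--Schwarz
inequality gives
\[
Q(xx^T)^2\le x_3^2(x_1^2+x_2^2)+4x_1^2x_2^2\le1 .
\]
For $x=\psi$, Eq.~(\ref{gamma}) improves this to
$|Q(\psi\psi^T)|\le\gamma\,(1+1.35^2\tan^2\theta)^{1/2}\le1.03\,\gamma$. Hence
\[
|Q(H)|\le m_1+m_2+1.03\,\gamma m_4\le(m_1+m_2)\frac{m_4+0.1\,m_3}{m_4-m_3}
\le\frac{(m_1+m_2)\,m_4}{m_4-1.1\,m_3}.
\]
With Eq.~(\ref{gap}) this is $\nu_3\le n$. In particular $\nu_3\le3.81\,m_2/m_4$.

Inserting this back into Eqs.~(\ref{gup}) and~(\ref{glow}) gives
\[
(m_4-m_2)^2\sin^22\theta\le4g^2+8\nu_3^2m_3m_4\le(m_3+m_2)^2+38m_2^2\le(m_3+1.5\,m_2)^2 .
\]
Since $(m_3+1.5\,m_2)/(m_4-m_2)\le(m_3+2m_2)/m_4$, Eq.~(\ref{single}) is proved.

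\subsection{Predicting the upper limits on the fourth family mixing}
\label{above}
Eq.~(\ref{single}) concerns only moduli of components, so it holds for complex $\alpha,\beta$ as well.
The angle $\arccos|\langle x|y\rangle|$ obeys the triangle inequality. If $u_4$ and $d_4$ were near
different basis vectors, we would have $|V_{44}|\le\sin(\bar\theta_u+\bar\theta_d)<0.27$, contrary to
Eq.~(\ref{assume}). Both are therefore near the same vector $e_0$, and the triangle inequality gives
Eq.~(\ref{upper}).

Next solve the identities
\[
\langle u_3|e_0\rangle=\sum_jV_{3j}\langle d_j|e_0\rangle,\qquad
\langle e_0|d_3\rangle=\sum_i\langle e_0|u_i\rangle V_{i3}
\]
for their fourth terms. Apply the Cauchy--Schwarz inequality to the first two terms of each sum, and
Eq.~(\ref{single}) throughout. This gives Eqs.~(\ref{top}) and~(\ref{bottom}).

Let now $m_{u_4},m_{d_4}\ge1$ TeV. With the data of Eq.~(\ref{data}),
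\[
\bar\theta_u\le\frac{85.1\,{\rm GeV}}{m_{u_4}},\qquad
\bar\theta_d\le\frac{1.48\,{\rm GeV}}{m_{d_4}},\qquad n_u+n_d<1.0\cdot10^{-3}.
\]
Tree level decays give $(|V_{ub}|^2+|V_{cb}|^2)^{1/2}=0.042$, which can be inserted into
Eq.~(\ref{bottom}). Unitarity of the third row and column then gives
$|V_{td}|^2+|V_{ts}|^2\le0.042^2+|V_{u_4b}|^2$, which can be inserted into Eq.~(\ref{top}).
Without any input from loop processes one finds
\begin{equation}
\label{third}
|V_{u_4b}|<4.6\cdot10^{-3},\qquad|V_{td_4}|<1.1\cdot10^{-3}.
\end{equation}
A small $V_{td_4}$ also appeared in the fit of ref.~\cite{n10}, made at lower masses. Eq.~(\ref{third})
shows that in the present range it is a consequence of the symmetry. For comparison, the model independent
analysis of ref.~\cite{flieger} finds $|V_{td_4}|<0.013$ at one standard deviation. Any mixing of $d_4$
well above $10^{-3}$ must accordingly be with the $u$- and $c$-quarks.

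The first row shows a deficit, $|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2=0.9984\pm0.0007$~\cite{pdg}, which
a heavy quark with $|V_{ud_4}|\approx0.04$ would explain~\cite{bbb}. Since $|V_{ud_4}|\le\sin\Theta$,
Eq.~(\ref{upper}) turns any such value into a limit on the mass,
\begin{equation}
\label{mass}
m_{u_4}\le\frac{m_t+2m_c}{\sin2(\arcsin|V_{ud_4}|-\bar\theta_d)} .
\end{equation}
For $m_{d_4}\ge1$ TeV this is $2.2$ TeV if $|V_{ud_4}|=0.04$, and $3.0$ TeV if the deficit is smaller by
one standard deviation.

\subsection{$CP$ violation forces the fourth family to mix}
\label{below}
Choose the phases of the common basis so that $H_d$ is real, and take real eigenvectors $d_j$. Then
\[
i\,{\rm Im}\,H_u=\alpha'\,1\otimes\sigma_y+\beta'\,\sigma_y\otimes1,\qquad
\alpha'={\rm Im}\,\alpha_u,\quad\beta'={\rm Im}\,\beta_u .
\]
Put $\hat H_{jk}=d_j^TH_ud_k$ and
\[
{\cal E}^2=\sum_{j\le3}({\rm Im}\,\hat H_{j4})^2,\qquad
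{\cal B}^2=\sum_{j<k\le3}({\rm Im}\,\hat H_{jk})^2 .
\]
The $CP$ violation of the three families requires a nonzero ${\cal B}$, while ${\cal E}$ causes mixing with
the fourth family. The symmetry makes the two nearly equal. Indeed,
$(i\,{\rm Im}\,H_u)^2=\alpha'^2+\beta'^2+2\alpha'\beta'\,\sigma_y\otimes\sigma_y$. Its expectation value in
$d_4$ is ${\cal E}^2$ and its trace is $2({\cal E}^2+{\cal B}^2)$. So
\[
{\cal E}^2=\alpha'^2+\beta'^2+2\alpha'\beta'\kappa,\qquad
{\cal B}^2=\alpha'^2+\beta'^2-2\alpha'\beta'\kappa ,
\]
where $\kappa=2(\psi_1\psi_2-\psi_0\psi_3)$ with $\psi=d_4$. By Eq.~(\ref{gamma}),
$|\kappa|\le3.7\,\gamma<0.017$. Therefore
\begin{equation}
\label{BE}
{\cal B}\le\sqrt{\frac{1+|\kappa|}{1-|\kappa|}}\;{\cal E}\le1.02\,\|(H_u-m_{u_4})d_4\|
\le1.02\,(m_{u_4}+m_t)\sin\Theta .
\end{equation}

It remains to compare ${\cal B}$ with the data. Let $y_j=V_{4j}^*$ for $j\le3$, so that $|y|=\sin\Theta$ and
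$V_3=UR$ with $R=(1-yy^\dagger)^{1/2}$. The upper $3\times3$ block of $\hat H$ is $RGR+m_{u_4}yy^\dagger$.
The matrix $1-R$ has rank at most one and norm $1-\cos\Theta\le\sin^2\Theta$. The block therefore differs
from $G$ by at most $(m_{u_4}+2m_t)\sin^2\Theta$ in the Frobenius norm. If ${\cal B}_G$ is formed from $G$
as ${\cal B}$ is formed from $\hat H$, then
\begin{equation}
\label{BG}
{\cal B}_G\le{\cal B}+\frac{m_{u_4}+2m_t}{\sqrt2}\sin^2\Theta\le{\cal B}+(m_{u_4}+m_t)\sin^2\Theta .
\end{equation}
Jarlskog's identity~\cite{jarlskog} states that $|{\rm Im}(G_{12}G_{23}G_{31})|$ equals the numerator of
Eq.~(\ref{mcp}). From $|\sin(\omega_1+\omega_2+\omega_3)|\le\sum_i|\sin\omega_i|$ it follows that
\[
|{\rm Im}(G_{12}G_{23}G_{31})|\le|{\rm Im}\,G_{12}||G_{23}G_{31}|+|{\rm Im}\,G_{23}||G_{31}G_{12}|
+|{\rm Im}\,G_{31}||G_{12}G_{23}| .
\]
The Cauchy--Schwarz inequality now gives $m_{CP}\le{\cal B}_G$. Together with Eqs.~(\ref{BE})
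and~(\ref{BG}) this proves Eq.~(\ref{lower}).

To evaluate $m_{CP}$ for all signs of the eigenvalues, use for $j\ne k$
\[
|G_{jk}|\le(m_c+m_u)|U_{2j}U_{2k}|+(m_t+m_u)|U_{3j}U_{3k}| .
\]
Eq.~(\ref{data}) gives $|G_{12}|\le0.196$, $|G_{23}|\le6.93$ and $|G_{31}|\le1.45$, in GeV. With
$J=3.117\cdot10^{-5}$ the numerator is at least $0.542\,{\rm GeV}^3$. Hence $m_{CP}\ge0.0534$ GeV and
\begin{equation}
\label{lownum}
\sin\Theta\ge\frac{0.052\,{\rm GeV}}{m_{u_4}+m_t}.
\end{equation}
For a mixing as small as this, $V_3$ differs from $U$ by less than $10^{-8}$, which justifies the use
of the three family fit for $U$.

\subsection{Mass matrices which reproduce the measured data}
\label{existence}
Let the light masses and $U$ be those of Eq.~(\ref{data}). {\it For every $m_{u_4}\ge4m_t$ and every
$m_{d_4}\ge1$ TeV there are matrices of the form~(\ref{H}) with exactly these eight masses and, up to
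rephasing, exactly this $U$.} I construct two such pairs. In them $u_4$ shares a $2\times2$ block
with the $u$-quark ($k=1$) or with the $t$-quark ($k=3$).

\subsubsection{The construction}
Let $f_1,f_2,f_3$ be an orthonormal basis of the space orthogonal to $e_0$. In this basis put
\[
\Lambda={\rm diag}(\lambda_1^u,\lambda_2^u,\lambda_3^u),\qquad
T_0=U\,{\rm diag}(m_d,m_s,m_b)\,U^\dagger ,
\]
with any signs of the $\lambda_i^u$. For $i\ne j$ one has
$(T_0)_{ij}=(m_s-m_d)U_{i2}U_{j2}^*+(m_b-m_d)U_{i3}U_{j3}^*$, so that, in MeV,
\begin{equation}
\label{T0}
|(T_0)_{21}|=11.21,\qquad|(T_0)_{31}|=10.39,\qquad|(T_0)_{23}|=116.6 .
\end{equation}
Consider the ball of Hermitian matrices $T$ with
$\|T-T_0\|\le\varrho=3.3\,{\rm GeV}^2/m_{d_4}\le3.3$ MeV, in the operator norm.

For each $T$ in the ball let $\tau$ be the part of $Tf_k$ orthogonal to $f_k$. It is nonzero by
Eq.~(\ref{T0}). Put $e_1=f_k$ and $e_3=\tau/|\tau|$, and complete these by $e_2$ to an orthonormal basis with
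determinant $1$. In this basis $T_{21}=0$.~\footnote{That zeros of Hermitian mass matrices can be produced by a
choice of the common basis is well known for three families~\cite{branco}.} Define
\begin{gather*}
\alpha_d=\langle e_3|T|e_2\rangle,\qquad\beta_d=|\tau|,\qquad v=\alpha_de_1+\beta_de_2,\qquad
z=(m_{d_4}-T)^{-1}v,\\
H_d=\begin{pmatrix}m_{d_4}-v^\dagger z&v^\dagger\\v&T\end{pmatrix}.
\end{gather*}
This matrix has the form~(\ref{H}), and $e_0+z$ is its eigenvector with the eigenvalue $m_{d_4}$.

For $H_u$ take $\beta_u=0$. On the plane of $e_2,e_3$, which is the plane of $f_i,f_j$ with $i,j\ne k$,
let $H_u$ equal $\Lambda$. This fixes $\alpha_u=\langle e_3|\Lambda|e_2\rangle$. On the plane of $e_0,e_1$
take the block with the off-diagonal element $\alpha_u$, the eigenvalues $m_{u_4}$ and $\lambda_k^u$,
and $h_0>h_1$. Its rotation angle is given by
\begin{equation}
\label{sumrule}
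(m_{u_4}-\lambda_k^u)\sin2\theta_u=2|\alpha_u|=|\lambda_i^u-\lambda_j^u|\sin2\varphi,\qquad
\tan\varphi=\frac{|\langle f_j|\tau\rangle|}{|\langle f_i|\tau\rangle|}.
\end{equation}
The block exists because $m_{u_4}\ge4m_t$, which also gives $\sin\theta_u\le0.127$. The light
eigenvectors of $H_u$ are $u_i=f_i$, $u_j=f_j$ and $u_k=\cos\theta_u\,f_k-\eta^*e_0$, with
$|\eta|=\sin\theta_u$. They depend continuously on $T$.

It remains to choose $T$ so that the light $d$-quark masses and $U$ come out exactly. Put
\[
Z=\begin{pmatrix}-z^\dagger\\1\end{pmatrix},\qquad S=(1+zz^\dagger)^{1/2}.
\]
Multiplying out gives $H_dZ=Z(T-vz^\dagger)$. The map $ZS^{-1}$ is an isometry onto the orthogonal complement
of $e_0+z$. There $H_d$ is represented by the Hermitian matrix $T_1=S(T-vz^\dagger)S^{-1}$.
If the unitary matrix $Y$ diagonalises $T_1$, then
\[
V_3=LY,\qquad L=(L_0+\eta f_kz^\dagger)S^{-1},\qquad L_0=1-(1-\cos\theta_u)f_kf_k^\dagger .
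\]
Let $\Omega$ be the unitary polar factor of $L$. That of $V_3$ is then $\Omega Y$. So it suffices to solve
\[
F(T):=\Omega\,T_1\Omega^\dagger=T_0 .
\]

On the ball, $\|T\|\le2.85$ GeV. The length $|v|$ equals the standard deviation of $T$ in the state $e_3$.
It is therefore at most half the spread of the eigenvalues of $T$, which is below $1.45$ GeV. Hence
$\zeta=|z|\le1.46\,{\rm GeV}/m_{d_4}$. From $\|S^{\pm1}-1\|\le\zeta^2/2$ we get
\[
\|T_1-T\|\le(1.45\,\zeta+2.86\,\zeta^2)\,{\rm GeV}\le1.46\,\zeta\,{\rm GeV},\qquad
\|L-L_0\|\le0.128\,\zeta .
\]
By a theorem of Li~\cite{li}, the unitary polar factors of two nonsingular square matrices $L,L_0$ differ
in norm by at most $2\|L-L_0\|/(\sigma_{\min}(L)+\sigma_{\min}(L_0))$. Here both smallest singular values
exceed $0.99$, and the polar factor of $L_0$ is $1$. So $\|\Omega-1\|\le0.13\,\zeta$ and
\[
\|F(T)-T\|\le(1.46+2\cdot0.13\cdot2.86)\,\zeta\,{\rm GeV}<\varrho .
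\]
The continuous map $T\mapsto T_0+T-F(T)$ thus takes the ball into itself. By Brouwer's theorem it has a
fixed point, and there $F(T)=T_0$. This completes the construction.

\subsubsection{How closely the limits are reached}
These solutions have $|\Theta-\theta_u|\le\zeta$. As $m_{d_4}$ grows, $T\to T_0$ and both $|V_{k4}|$ and
$\sin\Theta$ tend to $\sin\theta_u$. The angle $\varphi$ is then fixed by the measured quantities in
Eq.~(\ref{T0}).

For $k=1$ one finds $\tan\varphi=10.39/11.21$, so $\sin2\varphi=0.997$. With
$(\lambda_1^u,\lambda_2^u,\lambda_3^u)=(m_u,-m_c,m_t)$, Eq.~(\ref{sumrule}) gives
\begin{equation}
\sin2\Theta\to0.997\,\frac{m_t+m_c}{m_{u_4}-m_u}.
\end{equation}
This is more than $0.99$ of the value allowed by Eq.~(\ref{upper}) in the same limit. It gives
$|V_{ud_4}|=0.04$ at $m_{u_4}=2.1$ TeV. At finite $m_{d_4}\ge1$ TeV the angle $\varphi$ moves by at most
$\arcsin(3.3/15.28)$, so $\sin2\varphi$ stays above $0.86$.

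For $k=3$ one finds $\sin2\varphi=0.177$. With $(\lambda_1^u,\lambda_2^u,\lambda_3^u)=(m_u,m_c,-m_t)$,
\begin{equation}
\sin\Theta\to\frac{0.055\,{\rm GeV}}{m_{u_4}+m_t},
\end{equation}
which is within $6\%$ of Eq.~(\ref{lownum}).

\section{Concluding Remarks}
\label{conclusion}
The Hermitian mass matrices of the {\it Approach} are equivalent to bidiagonal $3\times3$ matrices, and those
with given masses follow from Eq.~(\ref{solution}) without fitting. For any fourth family quark masses above
$1$ TeV they can reproduce the known quark masses, the mixing angles and the $CP$ phase. All such solutions obey
\begin{equation}
\label{all}
\frac{0.052\,{\rm GeV}}{m_{u_4}+m_t}\le\sin\Theta\le
\frac{85.1\,{\rm GeV}}{m_{u_4}}+\frac{1.5\,{\rm GeV}}{m_{d_4}},\qquad|V_{td_4}|<1.1\cdot10^{-3}.
\end{equation}
Neither limit on $\sin\Theta$ can be improved by more than a few percent at large $m_{d_4}$.

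The lighter fourth family quark therefore cannot be stable. A mixing of $d_4$ with the top quark at the
percent level would refute these mass matrices. If they are to explain the first row deficit at its present
central value, $u_4$ must lie below $2.2$ TeV.

\subsection{Problems to be solved}
\label{problems}
The results are consequences of the form of the mass matrices. They do not show that a fourth family exists.
With a single Higgs doublet a perturbative chiral fourth family is excluded~\cite{eberhardt}. Whether the
several doublets of the {\it Approach} avoid this, as argued in ref.~\cite{hn19}, is not examined here.
Neither are the constraints from neutral meson mixing, which depend on those scalars and can only narrow the
range in Eq.~(\ref{all}). The estimates of ref.~\cite{n10} for the fifth family are not affected.

I have taken the symmetry to be exact at the scale at which the masses are given, as the earlier fits do.
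Its behaviour under corrections is discussed in ref.~\cite{hn19}. I have also assumed Hermiticity and a real
$b$ in Eq.~(\ref{M}). If $b$ is given different phases for the $u$- and $d$-quarks, Eq.~(\ref{single}) still
holds for each matrix, but with two different vectors $e_0$. Their relative angle is then a new parameter,
and Eq.~(\ref{all}) no longer follows. It remains to be found whether the starting action allows such a
phase, and which of the limits survive for non-Hermitian matrices.

\end{document}
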